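\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Planar S-systems: \\ Short proofs for global stability and the center problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A planar S-system with a unique positive equilibrium is orbitally equivalent to a linear coupling of two scalar nonlinearities.
From this form we derive short proofs of the two main theorems of Boros, Hofbauer, M\"uller, and Regensburger,
which characterize global stability and centers.
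The proofs use neither phase portraits nor computer algebra.
\end{abstract}

\section{Introduction}

In an S-system, the rate of change of each variable is a difference of two monomials with real exponents.
These systems go back to Savageau's work on biochemical networks~\cite{Savageau}.

For the planar case, Boros, Hofbauer, M\"uller, and Regensburger~\cite{BHMR} proved two main results,
which extend earlier work on the Lotka reactions~\cite{DFFS,BHM,BHMRLotka}.
The first, \cite[Theorem~3]{BHMR}, identifies the exponents that make the equilibrium globally stable for all coefficients.
Its proof combines the Bendixson--Dulac test with nine phase portraits, an auxiliary ODE,
and truncated sublevel sets of a Lyapunov function.
The second, \cite[Theorem~6]{BHMR}, says that two focal values decide the center problem and that the centers form seven families.
There the focal values are computed with Maple.
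The second one comes in three expressions, whose sixteen factors have to be matched with the families.
We know of no other proof of either result; the sequel~\cite{BH} quotes the stability theorem.

In this paper, we prove both theorems in full by means of one change of variables.
We divide the vector field by the monomial whose exponent is the intersection point of the two lines spanned by the exponents of the two binomials,
and we use the nullclines as coordinate axes.
Each binomial then depends on a single variable.
For global stability (Section~\ref{sec:stability}), a Lyapunov function gives one one-sided bound, which implies the other bounds.
For the center problem (Section~\ref{sec:center}), the divergence has an exact two-term expression.
Averaging it gives both focal values by hand, and the center conditions can be read off.
The further results of~\cite{BHMR} on global centers and limit cycles are not treated.

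Several ingredients are known.
The exponential form, the use of symmetries, and the explanation of the seven families by integrating factors and reversibility come from~\cite{BHMR}.
Our system is of the type studied by Persidskii~\cite{Persidskii}, and the two Lyapunov functions we use are standard for this type, see~\cite{KB}.
First focal values of systems with separated right-hand sides appear in the appendix of~\cite{DFFS}, with corrections in~\cite{BHM}.
For the general relation between divergence and focal values, see~\cite{GL}.
Beyond elementary ODE theory, we rely only on LaSalle's invariance principle and the Poincar\'e normal form.
Both are stated where they are used.

\section{Planar S-systems} \label{sec:ss}

Consider
\begin{align*}
\dot x_1 &= \alpha_1 \, x_1^{g_{11}} x_2^{g_{12}} - \beta_1 \, x_1^{h_{11}} x_2^{h_{12}} , \\
\dot x_2 &= \alpha_2 \, x_1^{g_{21}} x_2^{g_{22}} - \beta_2 \, x_1^{h_{21}} x_2^{h_{22}}
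\end{align*}
on the positive quadrant, with $\alpha_i,\beta_i>0$ and real matrices $G=(g_{ij})$, $H=(h_{ij})$.
Given a positive equilibrium $x^*$, put $\gamma_i=\alpha_i (x_1^*)^{g_{i1}}(x_2^*)^{g_{i2}}/x_i^*$.
The substitution $x_1=x_1^*\e^{\gamma_1u}$, $x_2=x_2^*\e^{\gamma_2v}$ gives the exponential form
\begin{equation} \label{ode:exp}
\begin{aligned}
\dot u &= \e^{a_1 u + b_1 v} - \e^{a_2 u + b_2 v} , \\
\dot v &= \e^{a_3 u + b_3 v} - \e^{a_4 u + b_4 v} ,
\end{aligned}
\end{equation}
where
\begin{equation} \label{params}
\begin{aligned}
(a_1,a_2,a_3,a_4) &= \gamma_1\,(g_{11}-1,\ h_{11}-1,\ g_{21},\ h_{21}), \\
(b_1,b_2,b_3,b_4) &= \gamma_2\,(g_{12},\ h_{12},\ g_{22}-1,\ h_{22}-1).
\end{aligned}
\end{equation}
The Jacobian matrix at the origin is
\[
J=(J_{ij})=\begin{pmatrix} a_1-a_2 & b_1-b_2 \\ a_3-a_4 & b_3-b_4 \end{pmatrix}
=(G-H)\diag(\gamma_1,\gamma_2),
\]
and the set of equilibria of the ODE~\eqref{ode:exp} is $\ker J$.

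\subsection{Separated form} \label{subsec:sep}

Let $\det J\neq0$ and $P_i=(a_i,b_i)$.
The rows of $J$ are $P_1-P_2$ and $P_3-P_4$, so the lines $P_1P_2$ and $P_3P_4$ meet in a single point $O$.
Define $\xi,\eta\in\R$ by
\begin{equation} \label{eq:xieta}
P_{1,2}=O+\frac{\xi\pm1}{2}\,(P_1-P_2), \qquad
P_{3,4}=O+\frac{\eta\pm1}{2}\,(P_3-P_4),
\end{equation}
and new coordinates $p,q$ by
\begin{equation} \label{eq:pq}
2p=J_{11}u+J_{12}v, \qquad 2q=J_{21}u+J_{22}v .
\end{equation}
Divide the vector field by $\e^{O\cdot(u,v)}$.
This preserves oriented orbits, and hence stability, convergence to the origin, and return maps.
The four exponents in~\eqref{ode:exp} become $(\xi\pm1)p$ and $(\eta\pm1)q$. Thus
\begin{equation} \label{ode:uv}
\dot u=2A, \quad \dot v=2B, \qquad\text{where}\quad
A=\e^{\xi p}\sinh p, \quad B=\e^{\eta q}\sinh q .
\end{equation}
In the new coordinates, this is the \emph{separated form}
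\begin{equation} \label{ode:sep}
\begin{aligned}
\dot p &= J_{11}A(p)+J_{12}B(q), \\
\dot q &= J_{21}A(p)+J_{22}B(q).
\end{aligned}
\end{equation}
From now on, dots refer to this system.
Since $A$ and $B$ have the signs of their arguments, the primitives
\[
\Phi(p)=\int_0^pA, \qquad \Psi(q)=\int_0^qB
\]
are positive except at zero.

\subsection{Symmetry operations} \label{subsec:sym}

Three substitutions preserve the form of \eqref{eq:pq}--\eqref{ode:sep}.
\begin{itemize}
\item Negating $(u,p)$ changes the signs of $\xi$, $J_{12}$, $J_{21}$.
\item Negating $(v,q)$ changes the signs of $\eta$, $J_{12}$, $J_{21}$.
\item Swapping $(u,p)$ with $(v,q)$ swaps $\xi$ with $\eta$, $J_{11}$ with $J_{22}$, and $J_{12}$ with $J_{21}$.
\end{itemize}

\section{Global stability} \label{sec:stability}

Global asymptotic stability means Lyapunov stability together with convergence of all solutions.
The first main result is \cite[Theorem~3]{BHMR}.

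\begin{thm} \label{thm:stab}
Let $G,H\in\R^{2\times2}$ satisfy $\det(G-H)\neq0$.
For the ODE~\eqref{ode:exp} with~\eqref{params}, statements {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}[{\rm(i)}]
\item For every choice of $\gamma_1,\gamma_2>0$, the origin is globally asymptotically stable.
\item $\det J>0$, and one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $J_{11}<0$ and $J_{22}<0$;
\item $J_{11}=0>J_{22}$ and $\min(a_3,a_4)\le a_1=a_2\le\max(a_3,a_4)$;
\item $J_{22}=0>J_{11}$ and $\min(b_1,b_2)\le b_3=b_4\le\max(b_1,b_2)$.
\end{enumerate}
\end{enumerate}
\end{thm}

By~\eqref{params}, statement (ii) does not depend on $\gamma_1,\gamma_2$.
In (b) and (c), $\det J>0$ forces $J_{12}J_{21}<0$.
Splitting each by the sign of $J_{12}$ gives the five cases listed in~\cite{BHMR}.
If $J_{11}=0$, the line $P_1P_2$ is vertical.
So the inequalities in (b) say that $O$ lies on the segment $P_3P_4$, that is, $|\eta|\le1$.
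Likewise, those in (c) say that $|\xi|\le1$.

Whenever $J_{12}J_{21}<0$, we use the positive definite function
\begin{equation} \label{eq:V}
V=|J_{21}|\,\Phi+|J_{12}|\,\Psi, \qquad
\dot V=|J_{21}|J_{11}A^2+|J_{12}|J_{22}B^2 .
\end{equation}
Its sublevel sets may be unbounded, so one lemma is needed.

\begin{lem} \label{lem:bounded}
Let $J_{12}J_{21}<0$, $J_{11}\le0$, and $J_{22}<0$.
All solutions of the ODE~\eqref{ode:sep} are bounded in forward time if and only if $J_{11}<0$ or $|\eta|\le1$.
\end{lem}

\begin{proof}
Suppose that $J_{11}<0$ or $|\eta|\le1$, and fix a forward solution.
By~\eqref{eq:V}, $\Psi(q)$ is bounded along it.
Now $\Psi(+\infty)=\infty$ if $\eta\ge-1$, and $\Psi(-\infty)=\infty$ if $\eta\le1$.
Hence $q$ is bounded on at least one side, and on both sides if $|\eta|\le1$.

By symmetry, let $J_{12}>0>J_{21}$.
From \eqref{eq:pq}, \eqref{ode:uv}, and the identity $2J_{22}\,p=(\det J)u+2J_{12}\,q$, we get constants $c_i>0$ with
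\begin{align}
\sign\dot u&=\sign(-c_1q-u), \label{s1}\\
\sign\dot v&=\sign(-c_2u-v), \label{s2}\\
\sign\dot u&=\sign(c_3v-u) \qquad\text{if } J_{11}<0. \label{s3}
\end{align}
If $\sign\dot y=\sign(k(t)-y)$ and $k\le C$, then $y\le\max(y(0),C)$, and similarly for lower bounds.
So if $|\eta|\le1$, then $u$ is bounded by~\eqref{s1}, and $v$ by~\eqref{s2}.
If $J_{11}<0$, then \eqref{s1} still bounds $u$ on one side, and \eqref{s2} and \eqref{s3} give a cycle of implications:
\begin{align*}
\sup u<\infty \ &\Rightarrow\ \inf v>-\infty \ \Rightarrow\ \inf u>-\infty \\
&\Rightarrow\ \sup v<\infty \ \Rightarrow\ \sup u<\infty .
\end{align*}
Thus all four bounds hold.

Conversely, suppose that $J_{11}=0$ and $|\eta|>1$.
By symmetry, let $\eta<-1$ and $J_{21}>0>J_{12}$.
Then $B$ decays exponentially at $+\infty$.
Put $c=\frac12J_{21}\min_{[1,2]}A>0$, and take $q_0>0$ so large that
\[
|J_{22}|B\le c \ \text{ on } [q_0,\infty) \qquad\text{and}\qquad |J_{12}|\int_{q_0}^\infty B<c .
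\]
On the half-strip $1\le p\le2$, $q\ge q_0$, we have $\dot q\ge c$ and $0>dp/dq\ge-|J_{12}|B(q)/c$.
So along the solution starting at $(2,q_0)$, the coordinate $p$ drops by less than $1$.
This solution stays in the half-strip, and $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
(i) $\Rightarrow$ (ii):
No eigenvalue of $J$ has positive real part.
Hence $\det J>0$ and $\tr J=\gamma_1(g_{11}-h_{11})+\gamma_2(g_{22}-h_{22})\le0$ for all $\gamma_1,\gamma_2>0$.
Therefore $J_{11},J_{22}\le0$.
If (a) fails, then $J_{12}J_{21}<0$, and by symmetry we may assume $J_{11}=0$.
If also $J_{22}=0$, then $V$ is conserved, contrary to (i).
So $J_{22}<0$, and Lemma~\ref{lem:bounded} gives (b).

(ii) $\Rightarrow$ (i):
If $J_{12}J_{21}\ge0$, then (a) holds and $|J_{12}J_{21}|<|J_{11}J_{22}|$.
Choose $d>0$ with $d|J_{21}|<|J_{11}|$ and $|J_{12}|<d|J_{22}|$.
Along solutions, the right derivative of the norm $|p|+d|q|$ is at most
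\[
(J_{11}+d|J_{21}|)\,|A|+(|J_{12}|+dJ_{22})\,|B| .
\]
This is negative off the origin, and (i) follows.

If $J_{12}J_{21}<0$, we may assume (a) or (b) by symmetry.
The origin is stable by~\eqref{eq:V}, and forward solutions are bounded by Lemma~\ref{lem:bounded}.
LaSalle's principle~\cite{LaSalle} states that if $\dot V\le0$,
then every bounded forward solution approaches the largest invariant subset of $\{\dot V=0\}$.
On this subset $q=0$, hence $0=\dot q=J_{21}A(p)$, and so $p=0$.
\end{proof}

\section{The center problem} \label{sec:center}

The origin is a \emph{center} if some punctured neighborhood of it consists of periodic orbits.
Table~\ref{table} lists the seven families of~\cite{BHMR}.
Its last column is justified in the next two subsections.
Except in Theorem~\ref{thm:center}, we assume $\tr J=0$ and $\det J>0$ throughout this section.
In particular, $J_{12}J_{21}<0$. We put
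\[
\kappa=1-\xi^2, \qquad \lambda=1-\eta^2 .
\]

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c||c|c|}
\hline
case & exponential form & separated form \\
\hline\hline
S & $a_1=a_2$, \ $b_3=b_4$ & $J_{11}=0$ \\
\hline
I1 & $P_1=P_3$ & $(\xi,\eta)=(-1,-1)$ \\
I2 & $P_1=P_4$ & $(\xi,\eta)=(-1,1)$ \\
I3 & $P_2=P_4$ & $(\xi,\eta)=(1,1)$ \\
I4 & $P_2=P_3$ & $(\xi,\eta)=(1,-1)$ \\
\hline
R1 & $a_1+b_1=a_4+b_4$, \ $a_2+b_2=a_3+b_3$ & $J_{12}+J_{21}=0$, \ $\xi=-\eta$ \\
R2 & $a_1-b_1=a_3-b_3$, \ $a_2-b_2=a_4-b_4$ & $J_{12}+J_{21}=0$, \ $\xi=\eta$ \\
\hline
\end{tabular}
\caption{The seven families. Each includes the conditions $\tr J=0$ and $\det J>0$.}
\label{table}
\end{table}

\subsection{First integrals} \label{subsec:first}

The function $A=\frac12(\e^{(\xi+1)p}-\e^{(\xi-1)p})$ solves $A''=2\xi A'+\kappa A$ with $A(0)=0$ and $A'(0)=1$.
One integration, and the same for $B$, gives
\begin{equation} \label{eq:Aprime}
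A'=1+2\xi A+\kappa\Phi, \qquad B'=1+2\eta B+\lambda\Psi .
\end{equation}
By~\eqref{ode:uv}, the vector field $X$ of the ODE~\eqref{ode:sep} therefore satisfies
\begin{equation} \label{eq:div}
\dive X=J_{11}(A'-B')=J_{11}\,(\xi\dot u-\eta\dot v)+J_{11}\,(\kappa\Phi-\lambda\Psi).
\end{equation}
With $h=\e^{-J_{11}(\xi u-\eta v)}$, this reads $\dive(hX)=J_{11}h\,(\kappa\Phi-\lambda\Psi)$.

In cases I1--I4, the two coinciding points must equal $O$.
By~\eqref{eq:xieta}, these cases are exactly the four solutions of $\kappa=\lambda=0$.
Hence $hX$ is Hamiltonian in cases S and I1--I4.
At the origin, the Hamiltonian has Hessian determinant $\det J>0$ and thus a nondegenerate extremum.
So the origin is a center.

\subsection{Reversible systems} \label{subsec:rev}

By~\eqref{eq:xieta}, the two equations defining R2 are $(\xi\pm1)m=(\eta\pm1)n$,
where $m=J_{11}-J_{12}$ and $n=J_{21}-J_{22}$.
Since $\det J\neq0$, the numbers $m,n$ are not both zero.
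So the equations are equivalent to $m=n$ and $\xi=\eta$.
As $n-m=J_{12}+J_{21}$, this is the entry in Table~\ref{table}.
Similarly, R1 is $(\xi\pm1)m=(\eta\mp1)n$ with $m=J_{11}+J_{12}$ and $n=J_{21}+J_{22}$.
This is equivalent to $m+n=J_{12}+J_{21}=0$ and $\xi=-\eta$.

Negating $(v,q)$ turns R1 into R2. In case R2, the ODE~\eqref{ode:sep} is
\[
\dot p=f(p,q), \quad \dot q=-f(q,p), \qquad\text{where}\quad f(p,q)=J_{11}A(p)+J_{12}A(q).
\]
So reflection in the diagonal maps orbits to orbits and reverses time.
Orbits near the origin wind around it and hence meet the diagonal twice.
The arc between the two meetings and its mirror image form a periodic orbit.
So the origin is a center.

\subsection{Main result} \label{subsec:main}

Let $L_1$ and $L_2$ be the first two focal values.
Up to positive factors, $L_1$ is the cubic coefficient of the return map at the origin and,
if $L_1=0$, then $L_2$ is the quintic one.
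The second main result is \cite[Theorem~6]{BHMR}.

\begin{thm} \label{thm:center}
For the ODE~\eqref{ode:exp} with arbitrary real $a_i,b_i$, these three statements are equivalent.
\begin{enumerate}[{\rm 1.}]
\item The origin is a center.
\item $\tr J=0$, $\det J>0$, and $L_1=L_2=0$.
\item At least one of the cases in Table~\ref{table} holds.
\end{enumerate}
\end{thm}

The proof rests on the following formulas, derived in Subsection~\ref{subsec:focal}.

\begin{prop} \label{prop:focal}
Let $\tr J=0$, $\det J>0$, and $J_{11}\neq0$. Then
\begin{align*}
\sign L_1&=\sign\big[J_{11}J_{12}\,(J_{12}\kappa+J_{21}\lambda)\big], \\
\sign L_2&=\sign\big[J_{11}J_{12}\,(J_{12}+J_{21})\,\kappa\big] \qquad\text{if } L_1=0 .
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
1 $\Rightarrow$ 2:
A center is an isolated equilibrium, so $\det J\neq0$.
It is not hyperbolic, so $\tr J=0$ and $\det J>0$.
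Its return map is the identity, so $L_1=L_2=0$.

2 $\Rightarrow$ 3:
If $J_{11}=0$, we are in case S. Otherwise, Proposition~\ref{prop:focal} gives
\[
J_{12}\kappa+J_{21}\lambda=0 \qquad\text{and}\qquad (J_{12}+J_{21})\,\kappa=0 .
\]
If $\kappa=0$, then $\lambda=0$, which is one of I1--I4.
If $J_{12}+J_{21}=0$, then $\kappa=\lambda$, which is R1 or R2.

3 $\Rightarrow$ 1:
This was shown in Subsections~\ref{subsec:first} and~\ref{subsec:rev}.
\end{proof}

\subsection{Computation of focal values} \label{subsec:focal}

We use the Poincar\'e normal form~\cite[Section~8.3]{Kuznetsov}.
If an analytic planar vector field has an equilibrium with eigenvalues $\pm i\omega$, $\omega>0$,
then a local real-analytic change of coordinates brings it into the form
\[
\dot w=w\,\big(i\omega+C_1|w|^2+C_2|w|^4\big)+O(|w|^6), \qquad w=\rho\,\e^{i\theta}\in\mathbb C .
\]
With $\ell_k=\operatorname{Re}C_k$, we have $\dot\rho=\ell_1\rho^3+\ell_2\rho^5+O(\rho^6)$.
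So $L_1$ has the sign of $\ell_1$ and, if $L_1=0$, then $L_2$ has the sign of $\ell_2$.
Only the existence of the coordinate $w$ is needed.
For a function $\varphi$ analytic near the origin,
let $\av{\varphi}$ be its mean with respect to $\theta$ over the circle $|w|=\rho$.

\begin{lem} \label{lem:mean}
Let $k=1$, or let $k=2$ and $\ell_1=0$.
Write $\equiv$ for equality up to $O(\rho^{2k+1})$.
Then $\av{\dot\varphi}\equiv0$ for every $\varphi$, and $\av{\dive X}\equiv(2k+2)\,\ell_k\rho^{2k}$.
\end{lem}

\begin{proof}
We have $X=\Omega(\rho^2)\,\partial_\theta+\ell_k\rho^{2k+1}\partial_\rho+Y$,
with a polynomial $\Omega$ and an analytic vector field $Y=O(\rho^{2k+2})$.
The first claim follows from $\av{\partial_\theta\varphi}=0$.
In the coordinate $w$, the divergence is $(2k+2)\ell_k\rho^{2k}+O(\rho^{2k+1})$.
It differs from the divergence in $(p,q)$ by $\dot\varphi$,
where $\varphi$ is the logarithm of the absolute Jacobian determinant of the coordinate change.
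So the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:focal}]
Replacing $J$ by $J/J_{11}$ in the ODE~\eqref{ode:sep} rescales time
and multiplies both sides of each asserted formula by $\sign J_{11}$.
So we may assume
\[
\dot p=A+sB, \qquad \dot q=rA-B, \qquad 1+rs<0 .
\]
Let $k$ and $\equiv$ be as in Lemma~\ref{lem:mean}. By~\eqref{eq:div},
\begin{equation} \label{eq:ell}
(2k+2)\,\ell_k\rho^{2k}\equiv\av{\kappa\Phi-\lambda\Psi}.
\end{equation}
Put $\sigma=-\av{AB}$. Averaging $\dot\Phi=A(A+sB)$ and $\dot\Psi=B(rA-B)$ gives
\begin{equation} \label{eq:m2}
\av{A^2}\equiv s\sigma, \qquad \av{B^2}\equiv-r\sigma .
\end{equation}
Since $A'(0)=1$, the quotient $s\sigma/\rho^2$ has a positive limit as $\rho\to0$.
Also, $A$ is a local coordinate on the $p$-axis, and $\Phi=\frac12A^2+O(A^3)$.
Expanding $d\Phi/dA=A/(1+2\xi A+\kappa\Phi)$ and integrating, and doing the same for $\Psi$, we get
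\begin{equation} \label{eq:Phi}
\begin{aligned}
\Phi&=\tfrac12A^2-\tfrac23\xi A^3+\big(\xi^2-\tfrac18\kappa\big)A^4+O(A^5), \\
\Psi&=\tfrac12B^2-\tfrac23\eta B^3+\big(\eta^2-\tfrac18\lambda\big)B^4+O(B^5).
\end{aligned}
\end{equation}

\emph{First focal value.}
For $k=1$, equations \eqref{eq:ell}--\eqref{eq:Phi} give $4\ell_1\rho^2\equiv\frac12(s\kappa+r\lambda)\sigma$.
So $\ell_1$ has the sign of $s(s\kappa+r\lambda)$, as asserted.

\emph{Second focal value.}
Now let $\ell_1=0$ and $k=2$. Then
\begin{equation} \label{eq:L1zero}
s\kappa+r\lambda=0, \qquad\text{that is,}\qquad s\xi^2+r\eta^2=r+s .
\end{equation}
We need the means of the quartic and cubic terms in~\eqref{eq:Phi}. Put $\tau=\sigma^2/2$.

For fixed $x,y\in\R$, the function $xA+yB$ has the form $c\rho\cos(\theta-\theta_0)+O(\rho^2)$.
The means of $\cos^2$ and $\cos^4$ are $\frac12$ and $\frac38$. So by~\eqref{eq:m2},
\[
\av{(xA+yB)^4}\equiv\tfrac32\av{(xA+yB)^2}^2\equiv3\tau\,(sx^2-2xy-ry^2)^2 .
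\]
Comparing coefficients, we find
\begin{equation} \label{eq:m4}
\av{(A^4,\ A^3B,\ A^2B^2,\ AB^3,\ B^4)}\equiv(3s^2,\ -3s,\ 2-rs,\ 3r,\ 3r^2)\,\tau .
\end{equation}

Put $M=\av{A^2B}$ and $N=\av{AB^2}$.
Since $A^2\dot p$ and $B^2\dot q$ are time derivatives,
\begin{equation} \label{eq:m3}
\av{A^3}\equiv-sM, \qquad \av{B^3}\equiv rN .
\end{equation}
By~\eqref{eq:Aprime}, $\dot A=(1+2\xi A)\dot p+O(\rho^3)$ and $\dot B=(1+2\eta B)\dot q+O(\rho^3)$. Hence
\begin{align*}
\tfrac{d}{dt}(A^2B)&\equiv rA^3+A^2B+2sAB^2+A^2B\,\big[4\xi(A+sB)+2\eta(rA-B)\big], \\
\tfrac{d}{dt}(AB^2)&\equiv sB^3-AB^2+2rA^2B+AB^2\,\big[2\xi(A+sB)+4\eta(rA-B)\big].
\end{align*}
Taking means and inserting \eqref{eq:m4} and~\eqref{eq:m3}, we obtain
\begin{align*}
(1-rs)M+2sN&\equiv4(1+rs)(s\xi+\eta)\,\tau, \\
2rM-(1-rs)N&\equiv4(1+rs)(r\eta-\xi)\,\tau .
\end{align*}
This linear system has determinant $-(1+rs)^2\neq0$.
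Its solution is $M\equiv4(\eta-s\xi)\tau$, $N\equiv4(\xi+r\eta)\tau$. Therefore
\[
\av{r\xi A^3+s\eta B^3}\equiv rs\,(\eta N-\xi M)\equiv4rs\,(s\xi^2+r\eta^2)\,\tau .
\]

Finally, we average $r\Phi+s\Psi$ using~\eqref{eq:Phi}.
The quadratic terms cancel by~\eqref{eq:m2}. The others give, by~\eqref{eq:L1zero},
\[
\av{r\Phi+s\Psi}\equiv rs\,\Big[\big(3-\tfrac83\big)(s\xi^2+r\eta^2)-\tfrac38(s\kappa+r\lambda)\Big]\tau
=\tfrac13\,rs\,(r+s)\,\tau .
\]
Again by~\eqref{eq:L1zero}, $\kappa\Phi-\lambda\Psi=\frac{\kappa}{r}(r\Phi+s\Psi)$. So \eqref{eq:ell} becomes
\[
6\,\ell_2\rho^4\equiv\tfrac13\,s\,(r+s)\,\kappa\,\tau .
\]
Since $\tau/\rho^4$ has a positive limit, $\ell_2$ has the sign of $s(r+s)\kappa$.
\end{proof}

As an illustration, take the system from which two limit cycles are obtained in~\cite{BHMR}:
$P_1=(0,0)$, $P_2=(-1,-2)$, $P_3=(-1,-1)$, $P_4=(4,0)$.
Here $J_{11}=1$, $J_{12}=2$, $J_{21}=-5$, and $(\xi,\eta)=(-\frac19,-\frac79)$,
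so $(\kappa,\lambda)=(\frac{80}{81},\frac{32}{81})$.
Proposition~\ref{prop:focal} gives $L_1=0$ and $L_2<0$, in agreement with the Maple computation there.

\begin{thebibliography}{99}

\bibitem{BH}
B.~Boros and J.~Hofbauer,
Planar S-systems: Permanence,
\emph{J. Differential Equations} \textbf{266} (2019), 3787--3817.

\bibitem{BHM}
B.~Boros, J.~Hofbauer and S.~M\"uller,
On global stability of the Lotka reactions with generalized mass-action kinetics,
\emph{Acta Appl. Math.} \textbf{151} (2017), 53--80.

\bibitem{BHMRLotka}
B.~Boros, J.~Hofbauer, S.~M\"uller and G.~Regensburger,
The center problem for the Lotka reactions with generalized mass-action kinetics,
\emph{Qual. Theory Dyn. Syst.} \textbf{17} (2018), 403--410.

\bibitem{BHMR}
B.~Boros, J.~Hofbauer, S.~M\"uller and G.~Regensburger,
Planar S-systems: Global stability and the center problem,
\emph{Discrete Contin. Dyn. Syst.} \textbf{39} (2019), 707--727; arXiv:1707.02104.

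\bibitem{DFFS}
A.~Dancs\'o, H.~Farkas, M.~Farkas and G.~Szab\'o,
Investigations into a class of generalized two-dimensional Lotka--Volterra schemes,
\emph{Acta Appl. Math.} \textbf{23} (1991), 103--127.

\bibitem{GL}
M.~Grau and J.~Llibre,
Divergence and Poincar\'e--Liapunov constants for analytic differential systems,
\emph{J. Differential Equations} \textbf{258} (2015), 4348--4367.

\bibitem{KB}
E.~Kaszkurewicz and A.~Bhaya,
\emph{Matrix Diagonal Stability in Systems and Computation},
Birkh\"auser, Boston, 2000.

\bibitem{Kuznetsov}
Y.~A.~Kuznetsov,
\emph{Elements of Applied Bifurcation Theory},
3rd edition, Springer, New York, 2004.

\bibitem{LaSalle}
J.~P.~LaSalle,
Some extensions of Liapunov's second method,
\emph{IRE Trans. Circuit Theory} \textbf{7} (1960), 520--527.

\bibitem{Persidskii}
S.~K.~Persidskii,
Problem of absolute stability,
\emph{Autom. Remote Control} (1969), no.~12, 1889--1895.

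\bibitem{Savageau}
M.~A.~Savageau,
Biochemical systems analysis II. The steady-state solutions for an $n$-pool system using a power-law approximation,
\emph{J. Theoret. Biol.} \textbf{25} (1969), 370--379.

\end{thebibliography}

\end{document}
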